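\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\1}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Critical mass and sustained oscillations\\ for polymerization models with fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a closed system of polymers which grow, depolymerize at a rate decreasing with their size, and break. Calvo, Doumic and Perthame proved that it has a steady state, and left its uniqueness and stability open. We first obtain existence under weaker assumptions. For stochastically monotone fragmentation kernels, there is exactly one steady state for each mass above a critical value and none otherwise; without monotonicity there can be three. For smooth coefficients, we then prove extinction up to the critical mass and global exponential convergence slightly above it. Finally, we show that convergence is false in general. For every smooth fragmentation law in our class, the depolymerization rate can be modified on small sizes so that time-periodic solutions exist, the unique steady state is unstable for all large masses, and generic solutions fail to converge on a whole interval of masses.
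\end{abstract}

\noindent{\bf AMS Class. No.} 35B40; 35B10; 35B35; 35R09; 35Q92

\section*{Introduction}

\subsection*{The model and three questions}

Let $u(t,x)$ be the concentration of polymers of size $x>0$ and $V(t)$ that of monomers. We study the system
\begin{gather}
\p_t u+\p_x\big((V(t)-d(x))u\big)+B(x)u=\G u:=2\int_x^\infty B(y)\kappa(y,x)u(t,y)\,dy,\label{eq:u}\\
V(t)+\int_0^\infty xu(t,x)\,dx=M,\qquad u(0,\cdot)=u_0.\label{eq:mass}
\end{gather}
The depolymerization rate $d$ is decreasing, $B$ is the fragmentation rate, the probability measure $\kappa(y,\cdot)$ describes the fragments of a polymer of size $y$, and $M$ is the total mass. An incoming flux, which may represent nucleation, has to be prescribed at $x=0$ when $V>d(0)$. All the solutions considered here satisfy $V<d(0)$, so our results hold with or without nucleation.

This system was proposed for \emph{in vitro} fibril formation by Calvo, Doumic and Perthame. They proved that it has a nontrivial steady state \cite[Theorem~1.4]{CDP}, in contrast with the Ostwald ripening which takes place when $B=0$. They asked whether their assumptions can be weakened, when the steady state is unique, and whether solutions converge to it. We address the three questions. Our main result is a negative answer to the last one, which within our smooth class no choice of the fragmentation law can prevent.

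\subsection*{Link with earlier work}

\paragraph{The Lifshitz--Slyozov system.}
The later studies \cite{CHY,dCL} treat models without breakage, with nucleation or with monomer injection; damped oscillations are found in \cite{dCL}. For \eqref{eq:u}--\eqref{eq:mass} with decreasing $d$, we know of no published result beyond \cite{CDP}.

\paragraph{The growth-fragmentation equation.}
When the transport speed is positive, eigenelements and spectral gaps are well understood \cite{DG,MS}. Here the speed changes sign at a point which moves with the solution, but several known ideas remain useful. We count generations as in \cite{DHM}. Stochastic monotonicity was used to compare principal eigenvalues in \cite{CCF}, while a non-monotone eigenvalue produces several steady states of the prion equation in \cite{CDG}. The adjoint eigenvector serves to study extinction in \cite{CL}, and we split the generator into a dissipative and a regularizing part as in \cite{MS}.

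\paragraph{Oscillations.}
Gabriel \cite{Ga} built periodic solutions of nonlinear growth-fragmentation equations which reduce to ordinary differential equations. Pego and Vel\'azquez \cite{PV} proved a Hopf bifurcation in a finite Becker--D\"oring system with atomization. For open systems, oscillations have been related to a delay or to a response kernel in \cite{NPSV,Wi}. In our closed system, the delay is the time that small polymers need to dissolve. It leads, in a singular limit, to the characteristic equation studied by Hayes \cite{Ha}.

\medskip
The results are stated in Section~\ref{sec:main}. Sections~\ref{sec:steady}, \ref{sec:conv} and~\ref{sec:osc} contain the proofs for steady states, convergence and oscillations respectively.

\section{Main results}\label{sec:main}

\subsection{Notations and assumptions}

We write $\R_+=[0,\infty)$, $\la\psi,f\ra=\int_0^\infty\psi f\,dx$, and
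$$
X=L^1\big(\R_+,(1+x^2)dx\big),\qquad Y=\{f\in X:\ f'\in X\}.
$$
The norm of $X$, and that of operators on $X$, is $\|\cdot\|$. We set $g_V=V-d$ and $x_V=d^{-1}(V)$. For the stationary problem we assume
\begin{gather}
d\in\mathcal C^1(\R_+),\qquad d>0,\qquad d'<0,\label{as:d}\\
0\le B\in L^\infty_{\rm loc}(\R_+),\qquad \lim_{x\to0}B(x)=0,\qquad \lim_{x\to\infty}xB(x)=\infty.\label{as:B}
\end{gather}
The probability measures $\kappa(y,\cdot)$ are carried by $[0,y]$ and satisfy, for some $c\in(0,1)$ and every $a>0$,
\begin{equation}\label{as:k}
\begin{gathered}
2\int x\,\kappa(y,dx)=y,\qquad 2\int x^2\kappa(y,dx)\le(1-c)y^2,\\
\sup_{y>0}\int\log_+\frac1{|x-a|}\,\kappa(y,dx)<\infty.
\end{gathered}
\end{equation}
We call $\kappa$ \emph{monotone} if $y\mapsto\kappa(y,(a,\infty))$ is nondecreasing for every $a$. Self-similar kernels are monotone. A \emph{steady state} is a pair $(V,U)$ with $U\ge0$, $U\ne0$, such that
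\begin{equation}\label{eq:steady}
(g_VU)'+BU=\G U\ \text{ in }\mathcal D'(0,\infty),\qquad \int_0^\infty(1+x^2B)|U|\,dx<\infty.
\end{equation}
Its mass is $V+\la x,U\ra$.

For the evolution problem we add to \eqref{as:d} the smoothness assumptions
\begin{equation}\label{as:smooth}
\left\{\begin{array}{l}
d\in\mathcal C^2(\R_+),\quad B\in\mathcal C^1(\R_+),\quad d'',\ B,\ B'\text{ bounded},\\[3pt]
B(0)=0,\quad \inf_{x\ge a}B(x)>0\ \text{ for all }a>0,\\[3pt]
\kappa(y,x)=\frac1yp(\frac xy),\quad 0\le p\in W^{1,1}(0,1),\quad \int_0^1p=2\int_0^1\theta p(\theta)\,d\theta=1.
\end{array}\right.
\end{equation}
They imply \eqref{as:B}, \eqref{as:k}, monotonicity, and all the conditions imposed on $B$ and $\kappa$ in \cite[Theorem~1.4]{CDP}. Initial data are taken in
$$
\mathcal D_M=\{u_0\in Y:\ u_0\ge0,\ \la x,u_0\ra\le M\},
$$
a complete metric space for the distance of $Y$. We check in Section~\ref{sec:linear} that a unique solution exists as long as $V<d(0)$, hence for all times if $M<d(0)$.

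\subsection{Steady states and critical mass}

\begin{Theorem}[Existence and uniqueness]\label{th:steady}
Assume \eqref{as:d}--\eqref{as:k}. There is a steady state $(\bar V,U)$, and $d(\infty)<\bar V<d(0)$. If $\kappa$ is monotone, the steady states are exactly the pairs $(\bar V,mU)$ with $m>0$. In that case there is one steady state $(\bar V,U_M)$ of mass $M$ when $M>\bar V$, and none when $M\le\bar V$.
\end{Theorem}

In \cite{CDP}, existence requires $d(x)-d(\infty)\ge Cx^{-n}$ at infinity, and this condition is now removed. Moreover $B$ is there bounded, bounded from below at infinity and $O(x^\gamma)$ at zero, and $\kappa$ satisfies a H\"older condition which implies our logarithmic one.

\begin{Remark}
In \cite{CDP}, $d$ is assumed strictly decreasing, but $d'<0$ is used in the proof (Theorem~3.3, Step~5). The distinction matters. Take $B=\min(x,1)$, $\kappa(y,x)=1/y$ and $d=1+\frac1{6(1+x^2)}$. Testing \eqref{eq:steady} against $x$ and $x^2$ gives $V<d(0)$ and $\int x(6g_V-xB)U=0$. Since $6g_V<xB$, there is no steady state.
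\end{Remark}

Monotonicity cannot be dropped from the uniqueness statement.

\begin{Proposition}\label{pr:three}
There are coefficients satisfying \eqref{as:d}--\eqref{as:k} and the assumptions of \cite[Theorem~1.4]{CDP}, with $\kappa(y,x)=\kappa(y,y-x)$, for which there are at least three steady states of each mass $M\ge d(0)$.
\end{Proposition}

The value $\bar V$ is also a threshold for the dynamics.

\begin{Theorem}[Extinction and convergence]\label{th:conv}
Assume \eqref{as:d} and \eqref{as:smooth}. There is $\delta_0\in(0,d(0)-\bar V)$ such that the following holds for all $u_0\in\mathcal D_M$.
\begin{enumerate}
\item If $M\le\bar V$, then $u(t)\to0$ in $X$.
\item If $\bar V<M\le\bar V+\delta_0$, then $u(t)$ converges exponentially fast in $X$, either to $0$ or to $U_M$. The limit is $U_M$ whenever the support of $u_0$ is unbounded.
\end{enumerate}
\end{Theorem}

\subsection{Larger masses: sustained oscillations}

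Let $\bar x=x_{\bar V}$ be the critical size, below which polymers shrink at equilibrium. We now accelerate the dissolution of the polymers smaller than some $a<\bar x$. Fix a smooth convex function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta'=1$ on $[1,\infty)$.

\begin{Theorem}[Oscillations]\label{th:osc}
Assume \eqref{as:d} and \eqref{as:smooth}, and suppose that for some $a\in(0,\bar x)$
\begin{equation}\label{crit}
A:=aU(a)>N:=\int_a^\infty U\,dx.
\end{equation}
Define
$$
d_K(x)=d(x)+\zeta\big(K(a-x)\big),\qquad
M_K=\frac{\arccos(-N/A)}{\sqrt{A^2-N^2}}\,\frac K{\log K}\int_a^\infty xU\,dx.
$$
Let $\eta\in(0,1)$. For $K$ large enough, the system with coefficients $(d_K,B,\kappa)$ has the same critical mass $\bar V$ and the following properties.
\begin{enumerate}
\item For some mass $M$ with $|M/M_K-1|<\eta$, it has a nonnegative time-periodic solution for which $V$ is not constant.
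\item For every $M\ge(1+\eta)M_K$, its unique steady state $\bar u$ of mass $M$ is unstable: there are $r>0$ and data in $\mathcal D_M$, arbitrarily close to $\bar u$ in $Y$, such that $\|u(t)-\bar u\|>r$ at some time.
\item For every $M\in[(1+\eta)M_K,d_K(0))$ and all $u_0$ in a dense $G_\delta$ subset of $\mathcal D_M$,
$$\liminf_{t\to\infty}V(t)<\limsup_{t\to\infty}V(t).$$
\end{enumerate}
\end{Theorem}

The interval in the third point is large, since $d_K(0)/M_K\to\infty$. Condition \eqref{crit} has a simple interpretation. Near the steady state $mU$, an excess $v$ of monomers is consumed at once at the rate $mNv$. It also reduces the mass which crosses the size $a$ downwards by $mAv$ per unit time. This mass would have been released as monomers after a time $\tau\sim\log K/K$. Formally $v'(t)=-mNv(t)-mAv(t-\tau)$, which is unstable when $A>N$ and $m\tau$ is large.

Condition \eqref{crit} can always be arranged.

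\begin{Theorem}[Every fragmentation law can oscillate]\label{th:all}
Let $(d,B,\kappa)$ satisfy \eqref{as:d} and \eqref{as:smooth}. Then $d$ can be modified on $[0,\bar x)$ so that \eqref{as:d}, \eqref{as:smooth} and \eqref{crit} hold. The three conclusions of Theorem~\ref{th:osc} are therefore obtained without changing $B$, $\kappa$, or $d$ on $[\bar x,\infty)$.
\end{Theorem}

If the original $d$ has the algebraic tail required in \cite{CDP}, these examples satisfy all the assumptions of \cite[Theorem~1.4]{CDP}.

\begin{Remark}[An explicit convex example]
Take $p\equiv1$ and
$$
d(x)=\frac{30+\sqrt2}{30+x},\qquad B(x)=\frac{x^2}{(x+\sqrt2)(x+30)}.
$$
Then $\bar V=1$, $\bar x=\sqrt2$ and $U=(x+\sqrt2)(x+30)e^{-x}$. Indeed $g_{\bar V}U=(x^2-2)e^{-x}$, $BU=x^2e^{-x}$ and $\G U=2(x+1)e^{-x}$. Since
$$\bar xU(\bar x)-\int_{\bar x}^\infty U=(84-59\sqrt2)e^{-\sqrt2}>0,$$
condition \eqref{crit} holds for $a$ close to $\bar x$. Oscillations thus occur with uniform breakage, an increasing $B$ and a smooth convex $d_K$.
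\end{Remark}

\section{The stationary problem}\label{sec:steady}

\subsection{Reduction to one generation}

Testing \eqref{eq:steady} against $x$, cut off at zero and at infinity, gives $\la g_V,U\ra=0$. We may therefore restrict ourselves to $V\in(d(\infty),d(0))$. Put
$$
\Gamma_V(z,x)=\frac1{|g_V(x)|}\exp\Big(-\int_z^x\frac B{g_V}\Big)\qquad\text{if }x_V<z<x\ \text{ or }\ 0<x<z<x_V,
$$
and $\Gamma_V=0$ otherwise. Let $P_V(z,x)=B(x)\Gamma_V(z,x)\1_{z>x_V}$. For $z>x_V$ this is a probability density in $x$, by \eqref{as:B}: it is the law of the size at which a polymer born with size $z$ breaks. We define
$$
\mathcal Ff=2\int f(y)\kappa(y,\cdot)\,dy,\qquad Q_Vf=\int P_V(z,\cdot)\,\mathcal Ff(dz),
$$
and $E_q=L^1((1+x^q)dx)$. The adjoint is $Q_V^*h(y)=2\int P_Vh(z)\,\kappa(y,dz)$, where $P_Vh(z)=\la h,P_V(z,\cdot)\ra$.

\begin{Lemma}\label{lem:red}
The map $U\mapsto f=BU\1_{x>x_V}$ is a bijection from the signed solutions of \eqref{eq:steady} onto the fixed points of $Q_V$ in $E_2$. Moreover $U\ge0$ if and only if $f\ge0$.
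\end{Lemma}

\begin{proof}
For a solution $U$, the function $g_VU$ has locally bounded variation. Its one-sided limits at $x_V$ vanish, because $U$ is integrable and $1/g_V$ is not. By \eqref{as:k}, $\G U=\mathcal F(BU)$ has no atom at $x_V$. Integrating from $x_V$ in both directions, we see that the equation is equivalent to
\begin{equation}\label{repr}
U=\int\Gamma_V(z,\cdot)\,\mathcal F(BU)(dz).
\end{equation}
With $f_-=BU\1_{x<x_V}$, this gives
$$
f=Q_Vf,\qquad f_-=Q^-(f+f_-),\qquad\text{where }\ Q^-f=B\int_{z<x_V}\Gamma_V(z,\cdot)\,\mathcal Ff(dz).
$$
For $z<x_V$, the density $B\Gamma_V(z,\cdot)$ is carried by $(0,z)$. Its mass is at most $1$, and at most $1/4$ for $z$ below some $\eta>0$. Hence
$$
(Q^-)^*(c\eta^2+x^2)\le \tfrac12c\eta^2+(1-c^2)y^2,
$$
so $Q^-$ is a strict contraction for an equivalent norm of $E_2$. Thus $f$ determines $f_-=\sum_{k\ge1}(Q^-)^kf$, and then $U$ by \eqref{repr}, and both are nonnegative if $f$ is.

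Conversely, given a fixed point $f$, these formulas define a function $U$ with $BU=f+f_-\in E_2$. It is integrable at infinity by \eqref{as:B}. It is integrable on $(0,R)$ by \eqref{as:k}, since $d'<0$ yields $\int_0^R\Gamma_V(z,x)dx\le C_R\big(1+\log_+\frac1{|z-x_V|}\big)$.
\end{proof}

\begin{Lemma}\label{lem:Q}
Let $q\in\{3/2,2\}$. The map $V\mapsto Q_V$ is continuous for the operator norm of $E_q$. There is $\vartheta<1$ such that each $Q_V$ is the sum of a compact operator and an operator of norm at most $\vartheta$. The spectral radius $r_q(V)$ is at most $\vartheta$ for $V$ near $d(\infty)$, and larger than $1$ for $V$ near $d(0)$.
\end{Lemma}

\begin{proof}
\emph{Step 1. Large sizes.} Given $k>q$, choose $R$ such that $xB\ge kd(0)$ on $[R,\infty)$. Then $\exp(-\int_z^xB/g_V)\le(z/x)^k$ for $x>z>\max(R,x_V)$, so
\begin{equation}\label{mom}
\la x^q,P_V(z,\cdot)\ra\le\frac k{k-q}\max(z,R)^q.
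\end{equation}
H\"older's inequality gives $2\int z^q\kappa(y,dz)\le(1-c)^{q-1}y^q$. The contribution of $z>R$ to $Q_V$ therefore has norm at most $\vartheta=(1-c)^{q-1}(R^{-q}+\frac k{k-q})$, which is less than $1$ for $k$ and $R$ large. If $x_V>R$ there is no other contribution, and $r_q(V)\le\vartheta$.

\smallskip\noindent
\emph{Step 2. Compactness and continuity.} Fix $V$. By \eqref{as:k} and \eqref{mom}, the contribution of $|z-x_V|<\delta$ to any $Q_W$ has norm $O(1/|\log\delta|)$. The contribution of $x_V+\delta\le z\le R$ to $Q_V$ is compact, because $z\mapsto P_V(z,\cdot)\in E_q$ is continuous there. Letting $\delta\to0$ gives the decomposition.

As $W\to V$, we have $g_W/g_V\to1$ uniformly on $[x_V+\delta,\infty)$. So for $x>z\ge x_V+\delta$,
$$
|P_W-P_V|(z,x)\le o(1)\,\frac{B(x)}{2g_V(x)}\exp\Big(-\int_z^x\frac B{2g_V}\Big).
$$
By \eqref{mom} applied to $B/2$, the $E_q$ norm of the difference is $o(1)(1+z^q)$. For $z\le x_V-\delta$ both kernels vanish. Continuity follows.

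\smallskip\noindent
\emph{Step 3. $V$ near $d(0)$.} By the Cauchy--Schwarz inequality and \eqref{as:k}, for a small $\eta_0>0$,
\begin{equation}\label{PZ}
2\kappa(y,[\eta_0y,y])\ge\frac{(1-2\eta_0)^2}{1-c}=:\varrho>1.
\end{equation}
Let $h=\1_{[2x_V/\eta_0,\infty)}$. For $z\ge2x_V$ we have $P_Vh(z)\ge\exp(-\int_{2x_V}^{2x_V/\eta_0}B/g_V)$. This tends to $1$ as $x_V\to0$, because $B\to0$ and $g_V(x)\ge|d'(0)|x/4$ on the interval of integration. Thus $Q_V^*h\ge(\varrho-o(1))h$, and $r_q(V)>1$.
\end{proof}

We use the following classical facts \cite{Ka,Sc}. The spectrum of $Q_V$ outside the closed disc of radius $\vartheta$ consists of poles of the resolvent of finite multiplicity. The spectrum is upper semicontinuous under perturbations in norm, and its isolated parts persist with their multiplicity. The spectral radius of a positive operator belongs to its spectrum.

It follows that $\max(r_q,\vartheta)$ is continuous. If $r=r_q(V)>\vartheta$ and $k$ is the order of the pole $r$, then
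$$
\Xi=\lim_{\lambda\downarrow r}(\lambda-r)^k\sum_{n\ge0}\lambda^{-n-1}Q_V^n
$$
is a nonzero positive operator with $Q_V\Xi=\Xi Q_V=r\Xi$. In particular $r$ has a nonnegative eigenvector.

\subsection{Existence, uniqueness and multiplicity}

\begin{proof}[Proof of Theorem~\ref{th:steady}]
\emph{Step 1. Existence.} By Lemma~\ref{lem:Q} and continuity, $r_2(V)=1$ for some $V$. Lemma~\ref{lem:red} then provides a steady state.

\smallskip\noindent
\emph{Step 2. A monotone adjoint eigenvector.} Let $\kappa$ be monotone. Choose $\bar V$ with $r_{3/2}(\bar V)=1$, and set $h=\Xi^*(1+x^{3/2})$. Then $h\ge0$, $h\ne0$ and $Q_{\bar V}^*h=h$. The laws $P_V(z,\cdot)$ increase stochastically with $z$, so $P_V$ and $Q_V^*$ preserve nonnegative nondecreasing functions. Hence $h$ is nondecreasing, and we take it right-continuous. The function $\phi=P_{\bar V}h$ is nondecreasing too, and
\begin{equation}\label{phi}
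h(y)=2\int\phi(z)\,\kappa(y,dz)\ \text{ a.e.},\qquad \phi(x)\le C(1+x^{3/2}).
\end{equation}
For any $V$ and $z>x_V$, Fubini's theorem gives
\begin{equation}\label{Ph}
P_Vh(z)=h(z)+\int_{(z,\infty)}\exp\Big(-\int_z^x\frac B{g_V}\Big)dh(x).
\end{equation}
By \eqref{PZ}--\eqref{Ph}, $h(y)\ge\varrho h(\eta_0y)$ for large $y$, so $h$ is unbounded. Therefore \eqref{Ph} shows that $P_Wh>P_Vh$ on $(x_W,\infty)$ whenever $W>V$. Both functions vanish elsewhere.

\smallskip\noindent
\emph{Step 3. Uniqueness of $V$.} Let $(V,U)$ be any steady state, and $f\ne0$ the associated fixed point. From $Q_Vf=f$ and $Q_{\bar V}^*h=h$ we get
$$
\int P_Vh\;d\mathcal Ff=\la h,f\ra=\int P_{\bar V}h\;d\mathcal Ff.
$$
Since $\mathcal Ff$ charges $(x_V,\infty)$, Step~2 forces $V=\bar V$.

\smallskip\noindent
\emph{Step 4. Uniqueness of the profile.} Write $Q=Q_{\bar V}$. By the formula for $P_{\bar V}$, the image under $Q$ of a nonnegative function is either zero or positive on a half-line. Let $f=Qf$ be real with $\la h,f\ra=0$. We have $|f|\le Q|f|$ and $\la h,Q|f|-|f|\ra=0$, so $\min(Qf^+,Qf^-)=0$ on a half-line. One of $Qf^\pm$ is thus zero. Since $\la h,Qf^+\ra=\la h,Qf^-\ra$, so is the other, and $f=0$. The space of fixed points has dimension one, and Lemma~\ref{lem:red} concludes the proof.
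\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:three}]
Let $\eta>0$ be small. Choose $d$ satisfying \eqref{as:d}, with $d(10)=3$, $d(11)=2$ and $d=1+\eta/x$ on $[12,\infty)$. Let $I_1=[17,18]$, $I_2=[31,32)$ and $I_3=[32,33]$, and set
$$
B=(\log16)(\1_{I_1}+2\,\1_{I_2})+\eta^{-1}\1_{[32,\infty)}.
$$
For $y\in I_1\cup I_3$, let $\kappa(y,\cdot)$ be uniform on $[\frac{y-1}2,\frac{y+1}2]$. For $y\in I_2$, let the two fragments be $z$ and $y-z$, where $z$ is uniform on $[12,13]$ with probability $1/10$ and uniform on $[1,2]$ otherwise. For all other $y$, let $\kappa(y,\cdot)$ be uniform on $[0,y]$. This kernel is symmetric and has a density bounded by $C/y$, so all the assumptions hold.

For $V\in\{2,3\}$, put $s=16^{-1/(V-1)}$, $h=(1+s/10)\1_{I_2}+2s\1_{I_3}$ and
$$
R=(1-s^2)\Big(1+\frac s{10}\Big)+2s^3=1+s\Big(\frac1{10}-s+\frac{19}{10}s^2\Big).
$$
As $\eta\to0$, $P_Vh$ tends uniformly to $R$ on $[18,31]$ and to $sR$ on $[12,17]$. It vanishes on $[0,10]$. Hence $Q_V^*h=(R+o(1))h$ on $I_1\cup I_2\cup I_3$.

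For $V=2$ we have $s=1/16$ and $R>1$, so $r_2(2)>1$.

For $V=3$ we have $s=1/4$ and $R<1$. The limits above are unchanged for $\tilde h=h+x^2\1_{x>33}$. For small $\eta$ we also have $P_3\tilde h(z)\le2+1.1z^2$, whence $Q_3^*\tilde h(y)\le0.8y^2$ for $y>33$. So $Q_3^*\tilde h\le R'\tilde h$ on $\{B>0\}$, with $R'<1$. If $r_2(3)\ge1$, a nonnegative eigenvector $f$ would be carried by $\{B>0\}$ and satisfy $\la\tilde h,f\ra=0$. It would then be carried by $I_1$, which gives $Q_3f=0$, a contradiction.

Thus $r_2(3)<1<r_2(2)$. By Lemma~\ref{lem:Q}, $r_2$ takes the value $1$ in each of $(1,2)$, $(2,3)$ and $(3,d(0))$. The three profiles can be scaled to any mass $M\ge d(0)$.
\end{proof}

\section{Dynamics near the critical mass}\label{sec:conv}

From now on \eqref{as:d} and \eqref{as:smooth} hold. We write $g=g_{\bar V}$ and $v=V-\bar V$. We fix $V_1\in(\bar V,d(0))$, on which constants may depend.

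\subsection{Linear estimates}\label{sec:linear}

Since $B(x)\le Cx$, the formula
$$
(\G f)'(x)=-2p(1)\frac{B(x)}xf(x)+2\int_x^\infty\frac{B(y)}{y^2}p'\Big(\frac xy\Big)f(y)\,dy
$$
shows that $\G$ is bounded from $X$ to $Y$. It is also bounded from $L^1$ to $L^1\cap L^\infty$.

Let $V$ be continuous with $|V|\le V_1$, and let $\T_V(t,s)$ be the evolution operator of $\p_tf+\p_x(g_Vf)+Bf=0$. If $y(\cdot)$ is the characteristic with $y(t)=x$, which stays positive in the past, then
$$
\T_V(t,s)f(x)=f(y(s))\exp\int_s^t(d'-B)(y(t'))\,dt'.
$$
By this formula and the density of $\mathcal C^\infty_c(\R_+)$, the operator $\T_V(t,s)$ is strongly continuous with respect to $(s,t,V)$, both on $X$ and on $Y$. Here $V$ carries the uniform topology.

\begin{Lemma}\label{lem:T}
There are $C_0,\sigma>0$ such that $\T_V(t,s)$ has norm at most $C_0e^{-\sigma(t-s)}$ on each of $L^1$, $X$ and $Y$, and
$$
\|(\T_V-\T_W)(t,s)\|_{Y\to X}\le C_0^2e^{-\sigma(t-s)}\int_s^t|V-W|.
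$$
\end{Lemma}

\begin{proof}
Choose $\eta>0$ with $d(\eta)>V_1$. A characteristic which enters $[0,\eta]$ leaves the domain after a bounded time, and $B$ is bounded from below on $[\eta,\infty)$. Sizes grow at most linearly. This gives the decay in $L^1$ and in $X$. The derivative $\p_xf$ solves the same equation with the larger absorption $B-d'$ and the source $(d''-B')f$. This gives the decay in $Y$, after reducing $\sigma$. The last estimate is Duhamel's formula with the source $(W-V)\p_x\T_Wf$.
\end{proof}

For a given $V$, equation \eqref{eq:u} reads
\begin{equation}\label{duh}
u(t)=\T_V(t,s)u(s)+\int_s^t\T_V(t,t')\G u(t')\,dt'.
\end{equation}
Iteration defines a positive evolution operator $\mathcal S_V(t,s)$ on $X$ and on $Y$. Data in $Y$ give solutions in $\mathcal C(Y)\cap\mathcal C^1(X)$, and on bounded time intervals
$$\|(\mathcal S_V-\mathcal S_W)(t,0)u_0\|\le C\|u_0\|_Y\int_0^t|V-W|.$$
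So the map $V\mapsto M-\la x,\mathcal S_V(\cdot,0)u_0\ra$, truncated to take values in $[0,V_1]$, has a unique fixed point. The truncation at $0$ is inactive, because $\la x,u\ra$ is nonincreasing while $V=0$. We thus obtain a unique solution of \eqref{eq:u}--\eqref{eq:mass} as long as $V\le V_1$. The difference $f=u_1-u_2$ of two solutions of mass $M$ satisfies
\begin{equation}\label{diff}
\p_tf+\p_x(g_Vf)+Bf=\G f+\la x,f\ra\,e(t),
\end{equation}
where $V$ is the monomer concentration of $u_1$ and $e=\p_xu_2$. By Gronwall's lemma, $u(t)\in X$ depends continuously on $u_0\in\mathcal D_M$.

Let $Lf=-(gf)'-Bf+\G f$ be the generator of $\mathcal S_{\bar V}$ on $X$. The space $Y$ is dense and invariant, hence a core. We normalize the function $\phi$ of \eqref{phi} by $\la\phi,U\ra=1$, and set $\Pi f=\la\phi,f\ra U$.

We shall use the following result \cite[Proposition~IV.2.12 and Theorem~V.3.7]{EN}. A compact perturbation of the generator of an exponentially stable semigroup generates a \emph{quasi-compact} semigroup. Its spectrum in $\re\lambda\ge0$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace.

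\begin{Lemma}[Spectral gap]\label{lem:gap}
We have $U\in Y$. The function $\phi$ is continuous, vanishes on $[0,\bar x]$, and is $\mathcal C^1$ with $\phi'>0$ on $(\bar x,\infty)$. Moreover $\la\phi,Lf\ra=0$ on the domain of $L$ and, after reducing $\sigma$,
$$\|e^{tL}-\Pi\|\le Ce^{-\sigma t}.$$
\end{Lemma}

\begin{proof}
\emph{Step 1. The eigenvectors.} Formula \eqref{repr} reads $U=\int_0^\infty\T_{\bar V}(t,0)\G U\,dt$, so $U\in Y$. By \eqref{phi}, $h$ is continuous and vanishes on $[0,\bar x]$. By \eqref{Ph}, we have $g\phi'=B(\phi-h)>0$ on $(\bar x,\infty)$, and $\phi(\bar x+)=0$ because $B/g$ is not integrable at $\bar x$. Since $\G^*\phi=Bh$, an integration by parts gives $\la\phi,Lf\ra=0$ on $Y$.

\smallskip\noindent
\emph{Step 2. Quasi-compactness.} The operator $\G\1_{[0,R]}$ is compact on $X$. Along a nonnegative orbit of $L-\G\1_{[0,R]}$, the moments $\rho=\la1,f\ra$ and $M_2=\la x^2,f\ra$ satisfy, with constants independent of $R$,
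\begin{gather}
M_2'\le\la2V_1x-cBx^2,f\ra\le C\rho-c'M_2,\label{M2}\\
\rho(t)\le Ce^{-\sigma t}\rho(0)+\frac C{R^2}\int_0^te^{-\sigma(t-s)}M_2(s)\,ds.\notag
\end{gather}
For $R$ large both decay exponentially. Hence $e^{tL}$ is quasi-compact.

\smallskip\noindent
\emph{Step 3. The eigenvalues.} Let $Lf=\lambda f$ with $f\ne0$ and $\re\lambda\ge0$. Then
$$
f(x)=\int\Gamma_{\bar V}(z,x)\exp\Big(-\lambda\int_z^x\frac1g\Big)\G f(z)\,dz,
$$
and consequently
$$
\la h,B|f|\ra\le\la\phi,|\G f|\ra\le\la\phi,\G|f|\ra=\la h,B|f|\ra.
$$
If $\G f$ vanished on $(\bar x,\infty)$, we would have $B|f|\le Q^-(B|f|)$ and so $f=0$. Let $\Theta$ be a primitive of $1/g$ on $(\bar x,\infty)$. Equality in the first inequality forces $\re\lambda=0$, and shows that $e^{\lambda\Theta}\G f$, hence $e^{\lambda\Theta}f$, has constant argument on $(\bar x,\infty)$. Equality in the second one shows that $f$ is nonzero with constant argument on a subset of $(\bar x,\infty)$ of positive measure. As $\Theta$ is strictly increasing, $\lambda=0$. The kernel of $L$ is spanned by $U$, by Step~4 of the proof of Theorem~\ref{th:steady}. There is no Jordan block, because $\la\phi,U\ra\ne0$.
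\end{proof}

A small change of speed is not a small perturbation of a transport operator in norm. The next lemma shows that the error nevertheless fades with time. For $m\ge0$, let $L_mf=Lf+m\la x,f\ra U'$. This is the linearization of the system at $mU$, and $e^{tL_m}$ is quasi-compact by Step~2 above.

\begin{Lemma}\label{lem:pert}
Let $m\ge0$ and $T>0$, and let $\mathcal E(t,s)$ be the evolution operator of \eqref{diff}, with $e\in\mathcal C(X)$. There is $r>0$ such that, if $|v|+\|e-mU'\|\le r$ on $[s,t]$ and $t-s\le T$, then
$$\|\mathcal E(t,s)-e^{(t-s)L_m}\|\le3C_0e^{-\sigma(t-s)}.$$
\end{Lemma}

\begin{proof}
Let $\mathcal Jf=\G f+m\la x,f\ra U'$ and $D=(\T_V-\T_{\bar V})(t',s')$, where $s\le s'\le t'\le t$. We claim that $\|D\mathcal J\|+\|\mathcal JD\|\to0$ uniformly as $r\to0$. For $D\mathcal J$ this follows from Lemma~\ref{lem:T} and from strong continuity at the vector $U'$.

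For $\mathcal JD$ we argue by duality. Let $|\chi|\le1+x^2$ and $\psi=\mathcal J^*\chi$. Differentiating $\G^*\chi(y)=2\frac{B(y)}y\int_0^y\chi(x)p(x/y)dx$ shows that $\psi(0)=0$ and $|\psi|+|\psi'|\le C(1+x^2)$. Now
$$\T_V(t',s')^*\psi(x)=\psi(y(t'))\exp\Big(-\int_{s'}^{t'}B(y(\cdot))\Big),$$
where $y$ is the characteristic starting from $x$, stopped at $0$. It differs by at most $C_Tr$ from the one for $\bar V$, and $B$ is Lipschitz. So $|D^*\psi|\le C_Tr(1+x^2)$, which proves the claim.

Expand both evolution operators in iterated Duhamel series around $\T_V$ and $\T_{\bar V}$. The terms of order zero differ by at most $2C_0e^{-\sigma(t-s)}$. In the other terms, replacing $e$ by $mU'$ costs $O(r)$. Each transport factor is then adjacent to a factor $\mathcal J$, so the terms of order $k\ge1$ differ by $o(1)(k+1)(CT)^k/k!$. The sum of these errors is less than $C_0e^{-\sigma T}$ for small $r$.
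\end{proof}

Taking $m=0$ and $e=0$, we deduce that for every $\eta>0$ and every large $T$ there is $r>0$ such that
\begin{equation}\label{nearPi}
\|\mathcal S_V(t,s)-\Pi\|\le\eta\qquad\text{if }T\le t-s\le2T\text{ and }|v|\le r\text{ on }[s,t].
\end{equation}

\subsection{Extinction and convergence}

Let $M\le V_1$ and $\delta=M-\bar V$. Along a solution, set $\rho=\la1,u\ra$, $M_1=\la x,u\ra$, $\Phi=\la\phi,u\ra$ and $I=\la\phi',u\ra$. Since $\p_tu=Lu-v\p_xu$, we have
\begin{equation}\label{ident}
v=\delta-M_1,\qquad \Phi'=vI,\qquad M_1'=\la g,u\ra+v\rho.
\end{equation}
We use \eqref{duh} in $L^1$ with $\|\G u\|_{L^1}\le CM_1$, then \eqref{M2}, which holds for $u$ as well, and then \eqref{duh} in $Y$. This yields
\begin{equation}\label{absorb}
\limsup_{t\to\infty}\|u(t)\|_Y\le C\limsup_{t\to\infty}M_1(t).
\end{equation}
In particular $\|u(t)\|_Y\le C_1$ for large $t$, with $C_1$ independent of $M$ and $u_0$. By Lemma~\ref{lem:gap} and \eqref{phi}, for each $\eta>0$ we have the pointwise bounds $\phi\le\eta(1+x^2)+C_\eta\min(\phi',x)$ and $g\le\eta+C_\eta\phi$. So, after renaming the constants, for large $t$,
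\begin{equation}\label{interp}
\Phi\le\eta+C_\eta\min(I,M_1),\qquad \la g,u\ra\le\eta+C_\eta\Phi,\qquad M_1^2\le C_1\rho.
\end{equation}
If $u_0$ has unbounded support, so has $u(t)\ge\T_V(t,0)u_0$, and then $\Phi(t)>0$ for all $t$.

\begin{proof}[Proof of Theorem~\ref{th:conv}]
\emph{Step 1. The polymerized mass becomes small.} Suppose that $\delta\le\eta/(2C_\eta)$. For large $t$, \eqref{ident} and \eqref{interp} give $\Phi'\le-\eta^2/(2C_\eta^2)$ whenever $\Phi\ge2\eta$. Hence $\limsup\Phi\le2\eta$. For any $\eta'>0$ we also have
$$
M_1'\le\eta'+C_{\eta'}\Phi+C_1\delta_+-M_1^3/C_1.
$$
We choose $\eta'$, then $\eta$, then an upper bound for $\delta$. We find that for each $r>0$ there is $\delta_r>0$ such that $\limsup M_1\le r$ whenever $\delta\le\delta_r$. With \eqref{absorb}, this proves the first point.

\smallskip\noindent
\emph{Step 2. Extinction or alignment with $U$.} Normalize $\la x,U\ra=1$. Fix a small $\eta$, then $T\ge1$ and $r$ as in \eqref{nearPi}. For small $\delta>0$, Step~1 gives $|v|\le r$ after some time $t_0$.

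If $\|u(t)\|\ge4\|U\|\Phi(t)$ for all $t\ge t_0$, then $\|u(t+T)\|\le(\frac14+\eta)\|u(t)\|$, and $u$ decays exponentially. In that case $v\to\delta>0$, so $\Phi$ is eventually nondecreasing and tends to $0$. This is impossible if $u_0$ has unbounded support.

Otherwise $\|u(t_1)\|<4\|U\|\Phi(t_1)$ for some $t_1\ge t_0$. For $T\le t-t_1\le2T$, estimate \eqref{nearPi} gives
$$
\Big|\frac{\Phi(t)}{\Phi(t_1)}-1\Big|\le C\eta,\qquad\|n(t)-U\|\le C\eta,\qquad\text{where }n=u/\Phi.
$$
For small $\eta$ we can iterate. We obtain $\|n(t)-U\|\le C\eta$ and $\Phi(s)\le2e^{\sigma(t-s)/2}\Phi(t)$ for $t\ge s\ge t_1+T$. By \eqref{duh}, $\|n(t)\|_Y\le C$ for large $t$. Thus $\Lambda(t)=\la\phi',n\ra=-\la\phi,\p_xn\ra$ satisfies
$$
C\ge\Lambda(t)\ge\la\min(\phi',1),U\ra-C\eta=:\Lambda_0>0.
$$
These constants do not depend on $\delta$ or $u_0$.

\smallskip\noindent
\emph{Step 3. Exponential convergence.} The function $w=n-U$ satisfies $\Pi w=0$ and $|\la x,w\ra|\le1/4$. Moreover
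$$
\p_tw=Lw-v(\p_xn+\Lambda n),\qquad \Phi'=\Lambda\Phi v,\qquad v=-(\Phi-\delta)-\Phi\la x,w\ra.
$$
Comparison with logistic equations gives $\delta/2\le\Phi\le2\delta$ after some large time $t_2$. Let $\gamma=\min(\Lambda_0\delta/4,\sigma/2)$. Write $[f]=\sup_{t_2\le s\le t}e^{\gamma(s-t_2)}|f(s)|$, where $|w|$ stands for $\|w\|$. Lemma~\ref{lem:gap} and the inequality $\Lambda\Phi\ge2\gamma$ give
$$
[w]\le C+C[v],\qquad[\Phi-\delta]\le\delta+4\delta[w],\qquad[v]\le[\Phi-\delta]+2\delta[w].
$$
If $6C\delta<1$, these three quantities are bounded uniformly in $t$. Hence $u(t)\to\delta U=U_M$ exponentially fast.
\end{proof}

The same identities show, at larger masses, that convergence can be read on $V$ alone.

\begin{Lemma}\label{lem:limit}
Let $\bar V<M<d(0)$, and let $u_0\in\mathcal D_M$ have unbounded support. If $V(t)$ has a limit, then $u(t)\to U_M$ in $X$.
\end{Lemma}

\begin{proof}
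Take $V_1=M$, let $v\to v_\infty$, and use \eqref{ident}--\eqref{interp}. If $v_\infty>0$, then $\Phi$ is eventually nondecreasing. So $I$ is bounded from below and $\Phi\to\infty$, which contradicts \eqref{absorb}. If $v_\infty<0$, then $\Phi\to0$ and $M_1\to\delta-v_\infty>0$. So $\limsup M_1'<0$, which is absurd. Hence $v\p_xu\to0$ in $X$, and Lemma~\ref{lem:gap} gives $u-\Pi u\to0$. Since $M_1\to\delta$, the limit of $u$ is $U_M$.
\end{proof}

\section{Delayed dissolution as a destabilizing mechanism}\label{sec:osc}

In Sections~\ref{sec:char}--\ref{sec:per} we prove Theorem~\ref{th:osc}. Objects attached to $d_K$ carry the index $K$. The operator $Q_{\bar V}$ involves $d$ only on $[\bar x,\infty)$, so the critical mass is still $\bar V$. At $V=\bar V$, neither transport nor fragmentation carries polymers from $(0,a)$ to $(a,\infty)$. We may therefore normalize the steady profile by $U_K=U$ on $[a,\infty)$. We set
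$$
\tau=\frac{\log K}K,\qquad\xi_*=\arccos\Big(-\frac NA\Big)\in\Big(\frac\pi2,\pi\Big),\qquad\mu_*=\frac{\xi_*}{\sqrt{A^2-N^2}}.
$$

\subsection{The characteristic equation}\label{sec:char}

Let $L^K$ be the operator $L$ for the rate $d_K$. For $z\in\Sigma=\{\re z\ge0,\ |z|\ge1\}$ and $\lambda=z/\tau$, define
$$
w=-(\lambda-L^K)^{-1}U_K',\qquad H_K(z)=\lambda\la x,w\ra,\qquad\Delta_K(\mu,z)=1+\frac\mu zH_K(z).
$$
If $\Delta_K(m\tau,z)=0$, then $m\la x,w\ra=-1$, and $w$ is an eigenvector of $L^K_m$ with eigenvalue $\lambda$.

\begin{Lemma}\label{lem:H}
As $K\to\infty$, the functions $H_K$ remain uniformly bounded on $\Sigma$ and converge to $N+Ae^{-z}$ uniformly on compact subsets of $\Sigma$. Moreover $\la x,U_K\ra\to\int_a^\infty xU$.
\end{Lemma}

\begin{proof}
Let $b=d_K-\bar V$, which is the speed of dissolution on $(0,\bar x)$, and let $j=bw$. The first moment of the equation for $w$ is
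\begin{equation}\label{H}
H_K(z)=\int_a^\infty(gw+U)+\int_0^aU_K-\int_0^aj.
\end{equation}
Integrating the same equation gives, for $0<x<x_1<\bar x$,
\begin{equation}\label{j}
j(x)=j(x_1)e^{-\lambda\int_x^{x_1}1/b}+\int_x^{x_1}e^{-\lambda\int_x^y1/b}\big[(\G-B)w-U_K'\big](y)\,dy.
\end{equation}

\noindent
\emph{Step 1. Sizes above $a$.} On $(a,\infty)$, the function $w$ coincides with
$$
-(\lambda-L)^{-1}U'=-\frac{\Pi U'}\lambda-\int_0^\infty e^{-\lambda t}(e^{tL}-\Pi)U'\,dt.
$$
By the Riemann--Lebesgue lemma this tends to $0$ in $X$, uniformly for $z\in\Sigma$. So the first term of \eqref{H} tends to $N$. Next take $x=a$ in \eqref{j}, and average over $x_1\in(a,\frac{a+\bar x}2)$. The terms containing $w$ tend to zero. So does the term containing $U'$, again by the Riemann--Lebesgue lemma. Thus $j(a)\to0$ uniformly on $\Sigma$.

\smallskip\noindent
\emph{Step 2. Travel times.} On $[0,a]$ we have $b\ge c_0(1+K(a-x))$ and $|b-K(a-x)|\le C$. Therefore
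$$
\theta(x):=\int_x^a\frac{dy}{b(y)}=\frac{\log(1+K(a-x))+O(1)}K.
$$
In particular $\theta(x)/\tau\to1$ for each fixed $x\in[0,a)$, whereas $\theta(a-\tau)/\tau\to0$.

\smallskip\noindent
\emph{Step 3. The profile below $a$.} From $(bU_K)'=(B-\G)U_K$ we obtain
$$\sup_{(0,a)}bU_K\le C+C\theta(0)\sup_{(0,a)}bU_K.$$
Hence $U_K\le C/b$ and $\int_0^aU_K=O(\tau)$, which proves the last statement. It follows that $(B-\G)U_K$ is uniformly bounded. Since $b'<0$,
$$
U_K'=-\frac{b'}bU_K+\frac{(B-\G)U_K}b\ge-\frac Cb.
$$
The negative part of $U_K'$ thus has integral $O(\tau)$ on $(0,a)$. As $U_K(a-\tau)\le C/\log K$, we conclude that
\begin{equation}\label{layer}
\int_0^a|U_K'|\le C,\qquad\int_0^{a-\tau}|U_K'|\to0,\qquad\int_{a-\tau}^aU_K'\to U(a).
\end{equation}

\noindent
\emph{Step 4. The delayed flux.} Take $x_1=a$ in \eqref{j}. Since $\int_0^a|w|\le\theta(0)\sup_{(0,a)}|j|$, we find that $j$ is bounded on $(0,a)$ and that $\|w\|_{L^1}\to0$, uniformly on $\Sigma$. By \eqref{H}, $H_K$ is uniformly bounded. For fixed $x<a$, Step~2 and \eqref{layer} give
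$$
j(x)=-\int_x^ae^{-z(\theta(x)-\theta(y))/\tau}U_K'(y)\,dy+o(1)\longrightarrow-U(a)e^{-z},
$$
locally uniformly in $z$. We conclude by dominated convergence in \eqref{H}.
\end{proof}

Consequently the steady state $mU_K$, with $m=\mu/\tau$, has mass
\begin{equation}\label{Mmu}
M=\bar V+(1+o(1))\frac\mu{\mu_*}M_K,
\end{equation}
where the term $o(1)$ does not depend on $\mu$.

\begin{Lemma}\label{lem:root}
Let $\mu_1>\mu_*$. For $K$ large, $L^K_m$ has an eigenvalue with positive real part for every $m\ge\mu_1/\tau$.
\end{Lemma}

\begin{proof}
We first recall why $\nu z+N+Ae^{-z}$ has a zero in the interior of $\Sigma$ for $0\le\nu<1/\mu_*$, see \cite{Ha}. For $\nu=0$, take $z=\log(A/N)+i\pi$. For $\nu>0$, the imaginary part vanishes along the curve $z=\alpha(\xi)+i\xi$, where $\alpha(\xi)=\log\frac{A\sin\xi}{\nu\xi}$. We have $\alpha(\xi_*)>0$, and $\alpha$ has a first zero $\xi_1$ in $(\xi_*,\pi)$. The real part equals $\nu\alpha+N(1-e^{-\alpha})>0$ at $\xi_*$, and $N+A\cos\xi_1<0$ at $\xi_1$. So it vanishes in between.

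By Lemma~\ref{lem:H}, Rouch\'e's theorem and the compactness of $[0,1/\mu_1]$, the function $\nu z+H_K(z)$ has a zero in the interior of $\Sigma$ for all $\nu\in[0,1/\mu_1]$ once $K$ is large. It remains to take $\nu=1/(m\tau)$.
\end{proof}

\subsection{Instability and generic non-convergence}

\begin{proof}[Proof of Theorem~\ref{th:osc}, points 2 and 3]
By \eqref{Mmu} and Lemma~\ref{lem:root}, for large $K$ the linearization has an unstable eigenvalue at every mass $M\ge(1+\eta)M_K$. We fix such $K$ and $M$, drop the index $K$, and write $\bar u=mU$. If $M<d(0)$ we take $V_1=M$.

\smallskip\noindent
\emph{Step 1. An expanding cone.} Write $f=f_u+f_s$, where $f_u$ is the spectral projection of $f$ for the eigenvalues of $L_m$ with positive real part. By quasi-compactness, there is $\gamma>0$ such that for all large $T$
$$
\|e^{TL_m}f_u\|\ge2e^{\gamma T}\|f_u\|,\qquad\|e^{TL_m}f_s\|\le\tfrac12e^{\gamma T}\|f_s\|.
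$$
By Lemma~\ref{lem:pert}, we can fix $T$ and then $r_1>0$ with the following property. If
\begin{equation}\label{close}
|v|+\|e-\bar u'\|\le2r_1\quad\text{on }[t_1,\infty),
\end{equation}
then for $t\ge t_1$ both components of $(\mathcal E(t+T,t)-e^{TL_m})f$ have norm at most $\frac14\max(\|f_u\|,\|f_s\|)$. So $\mathcal E(t+T,t)$ preserves the open cone $\mathcal O=\{\|f_s\|<\|f_u\|\}$, and multiplies $\|f_u\|$ by at least $7/4$ there. Under \eqref{close}, every solution of \eqref{diff} with $f(t_1)\in\mathcal O$ is therefore unbounded.

\smallskip\noindent
\emph{Step 2. Trapped solutions.} For a small $r>0$ and an integer $k\ge0$, let
$$
Z_k=\{u_0\in\mathcal D_M:\ \|u(t)-\bar u\|\le r\text{ for all }t\ge k\}.
$$
If $M\ge d(0)$ we only consider $k=0$. A solution then exists as long as it stays in this ball, where $V<V_1$. For $u_0\in Z_k$, formula \eqref{duh} gives
\begin{multline*}
u(t)-\bar u=\T_V(t,k)u(k)-\T_{\bar V}(t,k)\bar u\\
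+\int_k^t\T_V(t,s)\G(u(s)-\bar u)\,ds+\int_k^t(\T_V-\T_{\bar V})(t,s)\G\bar u\,ds.
\end{multline*}
By Lemma~\ref{lem:T} and strong continuity, both integrals are uniformly small in $Y$ when $r$ is small. We can thus fix $r$ so that $|v|+\|u-\bar u\|_Y\le r_1$ for $t\ge t_1$, where $t_1$ depends only on $k$ and on a bound for $\|u_0\|_Y$.

\smallskip\noindent
\emph{Step 3. $Z_k$ has empty interior.} Otherwise $Z_k$ contains a bounded neighbourhood in $\mathcal D_M$ of some $u_0$, and we may assume $\la x,u_0\ra<M$. Choose one time $t_1$ for this neighbourhood. Let $(V,u)$ be the solution issued from $u_0$, and $\mathcal E$ the evolution operator of \eqref{diff} with $e=\p_xu$.

We claim that $\mathcal E(t_1,0)$ maps $X$ onto $X$. For small $t-s$, the operator $\T_V(t,s)$ has a right inverse of norm at most $2$, obtained by following the characteristics backwards and extending by zero. Since $\|\mathcal E(t,s)-\T_V(t,s)\|\le C(t-s)$, the operator $\mathcal E(t,s)$ is onto for small $t-s$. The claim follows by composition.

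By density, there is $f\in Y$ with $\mathcal E(t_1,0)f\in\mathcal O$. Its positive and negative parts $f^\pm$ belong to $Y$. For small $\alpha>0$ the data $u_0+\alpha f^\pm$ belong to $Z_k$. Let $u_\pm$ be the corresponding solutions. Their monomer concentrations tend to $V$ uniformly on $[0,t_1]$ as $\alpha\to0$. By \eqref{diff} and strong continuity in each term of the Duhamel series,
$$
\alpha^{-1}(u_\pm-u)(t_1)\longrightarrow\mathcal E(t_1,0)f^\pm\quad\text{in }X.
$$
Hence $(u_+-u_-)(t_1)\in\mathcal O$ for small $\alpha$. But $u_+-u_-$ is a bounded solution of an equation \eqref{diff} which satisfies \eqref{close}. This contradicts Step~1.

\smallskip\noindent
\emph{Step 4. Conclusion.} The point $\bar u$ is not interior to $Z_0$, which is point~2. If $M<d(0)$, the sets $Z_k$ are closed by continuous dependence. The sets of data supported in $[0,k]$ are also closed with empty interior. By Baire's theorem, the complement of the union of all these sets is a dense $G_\delta$. Its elements have unbounded support, and their solutions do not converge to $\bar u$. Lemma~\ref{lem:limit} gives point~3.
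\end{proof}

\subsection{Periodic solutions}\label{sec:per}

The nonlinearity $v\p_xu$ loses a derivative. We therefore carry out the Lyapunov--Schmidt reduction on the scalar unknown $v$, and conclude with Schauder's theorem.

\begin{proof}[Proof of Theorem~\ref{th:osc}, point 1]
\emph{Step 1. Choice of $K$.} By Lemma~\ref{lem:H}, $\Delta_K(\mu,i\xi)$ converges to
$$
\Psi(\mu,\xi)=1-\frac{\mu A\sin\xi}\xi-i\,\frac{\mu(N+A\cos\xi)}\xi.
$$
At $(\mu_*,\xi_*)$ we have $\Psi=0$, $\p_\mu\Psi=-1/\mu_*$ and $\operatorname{Im}\p_\xi\Psi=1$. Choose a small closed disc $\Omega$ around this point, on which $|\mu/\mu_*-1|\le\eta/2$ and $4\xi^2+\mu^2N^2>\mu^2A^2$. We may assume that $\Psi$ is a homeomorphism from $\Omega$ onto a set containing a disc $\{|z|\le2r_0\}$. The second inequality implies $\Psi(\mu,k\xi)\ne0$ for $|k|\ge2$. By Lemma~\ref{lem:H} we also have $|\Delta_K(\mu,ik\xi)-1|\le C/|k|$. So for large $K$,
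\begin{equation}\label{nonres}
\sup_\Omega|\Delta_K(\mu,i\xi)-\Psi(\mu,\xi)|\le r_0,\qquad\inf_\Omega\inf_{|k|\ge2}|\Delta_K(\mu,ik\xi)|>0.
\end{equation}
We fix such a $K$, drop the index, and set $m=\mu/\tau$ and $\omega=\xi/\tau$. All estimates below are uniform on $\Omega$.

\smallskip\noindent
\emph{Step 2. Response to a periodic $v$.} Let $\mathcal X$ and $\mathcal Y$ be the spaces of continuous $2\pi$-periodic functions of $s$ with values in $X$ and $Y$. Hats denote Fourier coefficients. For $f\in\mathcal X$ and $\ell\in\R$, the problem
\begin{equation}\label{P0}
\omega\p_sn=Ln+\beta U+f,\qquad\la\phi,\hat n_0\ra=\ell
\end{equation}
has a unique mild solution $(n,\beta)\in\mathcal X\times\R$, which depends boundedly on $(f,\ell)$. Indeed, on $\ker\Pi$ this follows from Lemma~\ref{lem:gap}. Along $U$ the equation is scalar, and it imposes $\beta=-\la\phi,\hat f_0\ra$.

Let $v$ be a small continuous $2\pi$-periodic function. Let $\mathcal R_{\omega,v}f$ be the periodic solution of $\omega\p_sn+\p_x((g+v)n)+Bn=f$. By Lemma~\ref{lem:T}, $\mathcal R_{\omega,v}$ is bounded on $\mathcal X$ and on $\mathcal Y$. If $f\in\mathcal Y$ and $n=\mathcal R_{\omega,v}f$, then $\p_sn\in\mathcal X$ and
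$$
(\mathcal R_{\tilde\omega,\tilde v}-\mathcal R_{\omega,v})f=-\mathcal R_{\tilde\omega,\tilde v}\big((\tilde\omega-\omega)\p_sn+(\tilde v-v)\p_xn\big).
$$
Since $\G$ maps $X$ into $Y$, the operator
$$
(n,\beta)\mapsto\big(n-\mathcal R_{\omega,v}(\G n+\beta U),\ \la\phi,\hat n_0\ra\big)
$$
on $\mathcal X\times\R$ is Lipschitz in $(\omega,v)$ for the operator norm. It is invertible at $v=0$: if its first component is prescribed to be $f$, then $n-f$ solves a problem \eqref{P0} with source $\G f$. It is therefore invertible for small $v$. The preimage of $(0,1)$ depends continuously on $(\omega,v)$ and satisfies
\begin{equation}\label{Pv}
\omega\p_sn=Ln-v\p_xn+\beta U,\qquad\|n-U\|_{\mathcal X}+|\beta|\le C\|v\|_\infty.
\end{equation}
In addition $w=n-U$ tends to $0$ in $\mathcal Y$ as $v\to0$. This follows from strong continuity and from the identity
$$
w=\mathcal R_{\omega,v}(\G w+\beta U)+(\mathcal R_{\omega,v}-\mathcal R_{\omega,0})\G U.
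$$

\noindent
\emph{Step 3. The equations for $v$.} The pair $(w,\beta)$ solves \eqref{P0} with $f=-vU'-v\p_xw$ and $\ell=0$. Let $(w_2,\beta_2)$ be the part due to $-v\p_xw$, and set $R=\la x,w_2\ra$. We have $\omega R'=\la g,w_2\ra+\la x,\beta_2U-v\p_xw\ra$. So Step~2 gives
\begin{equation}\label{rem}
|\beta_2|+\|R\|_{\mathcal C^1}=o(\|v\|_\infty).
\end{equation}
The functions $u(t)=mn(\omega t)$ and $V(t)=\bar V+v(\omega t)$ solve \eqref{eq:u}--\eqref{eq:mass} for some $M$, provided that $\beta=0$ and $v+m\la x,n\ra$ is constant. With $\Lambda=\la\phi',U\ra>0$, these conditions read
\begin{equation}\label{four}
\Lambda\hat v_0=\beta_2,\qquad\Delta(\mu,ik\xi)\,\hat v_k=-m\hat R_k\quad(k\ne0).
\end{equation}

Let $\mathcal B$ be the set of real $2\pi$-periodic $\chi$ with $\|\chi\|_{H^1}\le1$ and $\hat\chi_{\pm1}=0$. It is convex and compact for the uniform topology, which coincides on $\mathcal B$ with the convergence of each Fourier coefficient. For $\alpha>0$ and $v=\alpha(\cos s+\chi)$, define $(\mu,\xi,\chi)\mapsto(\mu^\sharp,\xi^\sharp,\chi^\sharp)$ by
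\begin{gather*}
(\mu^\sharp,\xi^\sharp)=\Psi^{-1}\Big(\Psi(\mu,\xi)-\Delta(\mu,i\xi)-\frac{2m\hat R_1}\alpha\Big),\\
\hat\chi^\sharp_0=\frac{\beta_2}{\alpha\Lambda},\qquad\hat\chi^\sharp_{\pm1}=0,\qquad\hat\chi^\sharp_k=-\frac{m\hat R_k}{\alpha\,\Delta(\mu,ik\xi)}\quad(|k|\ge2).
\end{gather*}
By \eqref{nonres} and \eqref{rem}, this map sends $\Omega\times\mathcal B$ into itself for small $\alpha$. It is continuous, because $\beta_2=\beta+\Lambda\hat v_0$ and $m\hat R_k=m\la x,\hat n_k\ra-(\Delta(\mu,ik\xi)-1)\hat v_k$ are. Schauder's theorem gives a fixed point, which solves \eqref{four}. The function $V$ is not constant, since $\hat v_1=\alpha/2$. By \eqref{Mmu}, the mass satisfies $|M/M_K-1|<\eta$ for $K$ large and $\alpha$ small.

\smallskip\noindent
\emph{Step 4. Positivity.} Let $T$ be a large multiple of the period. For small $\alpha$, estimate \eqref{nearPi} shows that the positive operator $\mathcal S=\mathcal S_V(T,0)$ is close to $\Pi$. Its spectrum thus consists of one simple eigenvalue near $1$ and a subset of $\{|z|\le1/2\}$. Since $\mathcal Sn(0)=n(0)$, this eigenvalue is $1$, and the powers of $\mathcal S$ converge to a positive projection onto $\R n(0)$. So $n(0)$ has a constant sign. Being close to $U$, it is nonnegative, and then so is $u(t)$ for all $t$.
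\end{proof}

\subsection{Arbitrary fragmentation laws}

To obtain \eqref{crit}, we slow down depolymerization below $\bar x$. The mass gained by large polymers must then be carried to small sizes by fragmentation, and this requires many small polymers.

\begin{proof}[Proof of Theorem~\ref{th:all}]
Let $b\in(0,\bar x)$ be small. Multiply $d'$ by a smooth positive function which equals $1$ on $[\bar x,\infty)$ and has small integral on $[0,\bar x]$. Integrating from $\bar x$, we get a rate $\tilde d$ which satisfies \eqref{as:d} and \eqref{as:smooth}, equals $d$ on $[\bar x,\infty)$, and is such that $\tilde g=\bar V-\tilde d\ge-b^2$.

The critical mass is unchanged, and we normalize the new profile by $\tilde U=U$ on $[\bar x,\infty)$. The positive numbers $J=\int_{\bar x}^\infty gU$ and $C_*=\bar x\int_{\bar x}^\infty U$ do not depend on $b$.

Let $F(x)=\int_x^\infty\tilde U$, and suppose that \eqref{crit} fails at every point of $(0,\bar x)$. Then $b\tilde U(b)\le F(b)$. Also $xF$ is nondecreasing on $(0,\bar x)$, so $bF(b)\le C_*$. Multiplying \eqref{eq:steady} by $x$ and integrating over $(b,\infty)$ gives
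$$
\int_b^\infty\tilde g\tilde U+b\,\tilde g(b)\tilde U(b)=2\int_b^\infty\frac{B(y)}y\tilde U(y)\int_0^bx\,p\Big(\frac xy\Big)dx\,dy\le Cb^2F(b),
$$
where $C$ depends only on $B$ and $p$. The left-hand side is at least $J-2b^2F(b)$. Hence $J\le(C+2)C_*b$, which is false for small $b$.
\end{proof}

\section*{Conclusion}

For monotone kernels, the stationary problem is completely described by one critical mass and one profile. For smooth coefficients, this profile also governs the dynamics just above the critical mass. At larger masses, uniqueness does not imply stability. The way in which subcritical polymers dissolve has no effect on the critical mass, but it can produce permanent oscillations for each of these smooth fragmentation laws. A convergence theorem valid for all masses must therefore assume more about $d$ than monotonicity, and convexity is not enough.

Some questions remain open. We have not determined whether the periodic solutions are stable. Generic non-convergence is proved only for $M<d_K(0)$, where nucleation never starts; for larger masses we prove instability only. It would also be useful to characterize the coefficients for which convergence holds at every mass.

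\end{document}
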